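\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fb}{\overline F}
\newcommand{\If}{\mathfrak I}
\newcommand{\Lb}{\mathbf L}
\newcommand{\Cb}{\mathbf C}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Pc}{\mathcal P}
\newcommand{\ygp}{y_{\rm gp}}

\title{When does the agent work in Sannikov's problem?\\ A short proof of the Possama\"i--Touzi theorem}
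\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Possama\"i and Touzi described the principal's value function and the optimal contract in Sannikov's principal--agent problem, for arbitrary discount rates. We give a short and self-contained proof of their second-best theorem. It uses no dynamic programming principle, no comparison theorem and no solution of the first-best problem. The regularity of the value function and the shape of the retirement region come from one maximum principle argument in the dual variable, which needs none of their extra conditions on the cost of effort.

Some assertions of the original statement are false, notably on the slope of the value function at the origin. We prove the corrected statement and give counter-examples. In particular, an agent who is more impatient than the principal can have an informational rent, and is never given a Golden Parachute.

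\medskip
\noindent{\bf Key words:} continuous-time principal--agent, Golden Parachute, Perron's method, convex duality.
\end{abstract}

\section{Introduction}

In the model of Sannikov \cite{San}, a principal (`she') pays a risk-averse agent (`he') to control the drift of a Brownian output. She does not observe his effort, and she chooses when to retire him. Sannikov took the agent's continuation utility as the state variable, an approach later put on general foundations by Cvitani\'c, Possama\"i and Touzi \cite{CPT} and by Lin, Ren, Touzi and Yang \cite{LRTY}. The principal's value then solves a second-order ordinary differential equation. This equation degenerates wherever no effort is requested, so that the smoothness theorem of Strulovici and Szydlowski \cite{SS}, which assumes a non-vanishing volatility, does not apply directly.

\medskip
The closest work to ours is that of Possama\"i and Touzi \cite{PT}, who allow the two parties to discount at different rates. Their main result, \cite[Theorem 3.4]{PT}, characterises the value function, gives its regularity, locates the retirement region and constructs an optimal contract.\footnote{Numbered references to \cite{PT} are to the arXiv version.} Their proof solves the first-best problem, invokes dynamic programming, establishes four comparison theorems, and treats regularity separately for each ordering of the discount rates. For an impatient principal it also regularises the control problem and applies the convex envelope method of Alvarez, Lasry and Lions \cite{ALL} to a differentiated dual equation, at the price of conditions on four derivatives of the cost of effort. Later work deals with variants of the model: Possama\"i and Rossato \cite{PR} add accidents, and Bovo, De Angelis and Villeneuve \cite{BDV} obtain classical solutions in a finite horizon problem with limited liability. We know of no other proof of the theorem.

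\medskip
Our proof has three steps. Write $\psi$ for the first-order part of the equation.
\begin{itemize}
\item[$(i)$] Every viscosity solution is concave and $C^1$, and is $C^2$ where $\psi>0$. Super-solutions being concave, Perron's method produces a continuous solution without any comparison theorem.
\item[$(ii)$] This much regularity suffices for verification, because zero effort is almost optimal where $\psi$ is small. Every solution is therefore the value function, and uniqueness follows.
\item[$(iii)$] After a Legendre transform, $\psi$ becomes a linear first-order expression in the gap between the value and the retirement reward. Its null solutions are convex powers, and the maximum principle shows that a zero of $\psi$ propagates along a half-line. This yields the remaining regularity and the shape of the retirement region.
\end{itemize}
The theorem cannot be proved exactly as it is stated in \cite{PT}, since some of its assertions are false. Remark \ref{rem:changes} lists all the changes, together with one assertion, in a special case, that we leave undecided.

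\medskip
Several ingredients are borrowed. The reduction to a control problem, the explicit form of the equation and the use of ODE uniqueness to obtain strict concavity are from \cite{San}. The face-lifted utility and its dual formula, the dual equation, and the use of its power solutions for an impatient agent are from \cite{PT}. Perron's method for viscosity solutions is due to Ishii \cite{Ish}. What goes wrong at the origin for an impatient agent is a temporary suspension of effort, a mechanism studied in related models by Zhu \cite{Zhu} and by Grochulski and Zhang \cite{GZ}. No result of \cite{PT} is used without proof.

\medskip
Section \ref{sec:model} sets up the model and Section \ref{sec:main} states the theorem. Section \ref{sec:red} gives the reduction, and Section \ref{sec:deg} settles the degenerate case. Steps $(i)$ and $(ii)$ are carried out in Section \ref{sec:dpe}, and step $(iii)$ in Section \ref{sec:dual}. The appendices contain the computation of the face-lifted utility and the counter-examples.

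\section{The contracting problem}\label{sec:model}

\subsection{Output, effort and the agent's criterion}

The output $X$ is the canonical process on $C(\R_+)$, with filtration $\mathbb F$. An \emph{effort} is a predictable process $\alpha$ with values in a compact set $A\subset\R_+$, where $0\in A$ and $\bar a:=\max A>0$. It induces by Girsanov's theorem a measure $\P^\alpha$, equivalent to $\P^0$ on bounded time intervals, under which $\d X_t=\alpha_t\d t+\sigma\d W^\alpha_t$ for a Brownian motion $W^\alpha$. Here $\sigma>0$.

The cost of effort $h:\R_+\to\R_+$ is increasing, strictly convex and $C^1$, with $h(0)=0$. The utility $u:\R_+\to\R_+$ is continuous, increasing, strictly concave and $C^2$ on $(0,\infty)$, with $u(0)=0$ and
\[
c_0(\pi^{1/\gamma}-1)\le u(\pi)\le c_1(1+\pi^{1/\gamma}),\quad\pi\ge0,
\]
for some $c_0,c_1>0$ and $\gamma>1$. The agent discounts at rate $r>0$ and the principal at rate $\rho>0$. We set
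\[
F:=-u^{-1},\qquad\delta:=\frac r\rho,\qquad\eta:=\frac12r\sigma^2,\qquad\lambda_t:=\e^{(\rho-r)t},\qquad\beta_A:=\inf_{a\in A\setminus\{0\}}\frac{h(a)}a\ge h'(0).
\]

A \emph{contract} consists of a stopping time $\tau$, a predictable payment rate $\pi\ge0$ and an $\mathcal F_\tau$-measurable lump sum $\xi\ge0$. We write it in utility units as $\Cb=(\tau,c,\zeta)$, with $c:=u(\pi)$ and $\zeta:=u(\xi)$. It is \emph{admissible} if, for some $r'\in(0,r\wedge\frac\rho\gamma)$,
\begin{equation}\label{adm}
\lim_{n\to\infty}\sup_\alpha\P^\alpha[\tau\ge n]=0,\qquad
\sup_\alpha\E^\alpha\bigg[(\e^{-r'\tau}\xi)^\gamma+\int_0^\tau(\e^{-r't}\pi_t)^\gamma\d t\bigg]<\infty.
\end{equation}
The agent's value is
\[
V^{\rm A}(\Cb):=\sup_\alpha\E^\alpha\bigg[\e^{-r\tau}\zeta+\int_0^\tau r\e^{-rt}\big(c_t-h(\alpha_t)\big)\d t\bigg],
\]
and a maximiser is called an \emph{optimal response}.

\subsection{The face-lifted utility}

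A retired agent who is owed the utility $y$ can be paid over time. The principal's best reward from doing so is
\[
\Fb(y):=\sup\bigg\{\int_0^\infty\rho\e^{-\rho t}F(c_t)\d t:\ c\ge0\text{ deterministic and ultimately constant},\ \int_0^\infty r\e^{-rt}c_t\d t=y\bigg\},
\]
the final constant standing for a deferred lump sum. Clearly $F\le\Fb\le0$.

For $f:\R_+\to\R$, let $f^\star(p):=\inf_{y\ge0}\{py-f(y)\}$, $p\in\R$. The function $F^\star$ is concave, non-positive and $C^1$. Its derivative $I:=(F^\star)'$ is the inverse of $F'$ on $(-\infty,F'(0)]$, and vanishes elsewhere. The next result is proved in Appendix \ref{app:face}.

\begin{proposition}\label{prop:face}
$(i)$ If $\delta\gamma\le1$, then $\Fb=0$.

\noindent$(ii)$ If $\delta\gamma>1$, then $\Fb$ is strictly concave and $C^1$ on $\R_+$, with $\Fb'(\infty)=-\infty$ and $\bar p:=\Fb'(0)=\delta^{-1}F'(0)\mathbf 1_{\{\delta\ge1\}}$. Moreover $\Fb=F$ if $\delta=1$, and in general
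\begin{equation}\label{Fstar}
\Fb^\star(p)=\int_0^\infty\rho\e^{-\rho t}F^\star(\delta\lambda_tp)\d t,\qquad
\Fb^\star(p)+(\delta-1)p(\Fb^\star)'(p)=F^\star(\delta p),\qquad p\in\R.
\end{equation}
$(iii)$ Let $\delta\gamma>1$. If $F'$ is concave, and if $F'(0)=0$ or $\delta=1$, then $\Fb'$ is concave. Whenever $\Fb'$ is concave, we have $\Fb\in C^2(\R_+)$, the function $m:=-(\Fb^\star)''$ is continuous, positive and non-decreasing on $(-\infty,\bar p)$, and $\bar p=0$ unless $\delta=1$.
\end{proposition}

\subsection{The principal's criterion}

In the relaxed formulation of \cite{PT}, the principal receives
\[
\bar J^{\rm P}(\Cb,\alpha):=\E^\alpha\bigg[\e^{-\rho\tau}\Fb(\zeta)+\int_0^\tau\rho\e^{-\rho t}\big(\alpha_t+F(c_t)\big)\d t\bigg].
\]
Her \emph{value function} $V(y)$, $y\ge0$, is the supremum of $\bar J^{\rm P}(\Cb,\alpha)$ over admissible $\Cb$ with $V^{\rm A}(\Cb)=y$ and over optimal responses $\alpha$. For a participation level $R\ge0$, her value is $\overline V^{\rm P}:=\sup_{y\ge u(R)}V(y)$. We also set
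\[
\Sc:=\{V=\Fb\},\qquad\ygp:=\inf\{y\ge0:[y,\infty)\subset\Sc\}\in[0,\infty].
\]

\section{Main results}\label{sec:main}

\subsection{Solution of the second-best problem}

Let $h^\star(z):=\max_{a\in A}\{az-h(a)\}$, and let $U$ be the closed set of pairs $(a,z)\in A\times\R$ for which $a$ attains this maximum. It contains $(0,z)$ for $z\le0$, and $(a,h'(a))$ for $a\in A$. Since $h^\star\ge0$,
\begin{equation}\label{haz}
h(a)\le az,\quad(a,z)\in U.
\end{equation}
Thus $z\ge h(a)/a>0$ whenever $a>0$. Define
\[
\If(p,q):=\sup_{(a,z)\in U}\big\{a+\delta h(a)p+\delta\eta z^2q\big\}\in[0,\infty],\qquad\Psi(y,v,p):=v-\delta yp+F^\star(\delta p).
\]
The dynamic programming equation is
\begin{equation}\label{dpe}
v(0)=0,\qquad\Lb v:=\Psi(y,v,v')-\If(v',v'')=0\ \text{ on }(0,\infty).
\end{equation}
A continuous function $v$ on $(0,\infty)$ is a \emph{super-solution} if $\Lb w(y)\ge0$ whenever a $C^2$ function $w$ touches $v$ from below at $y$. It is a \emph{sub-solution} if $\Lb w(y)\le0$ whenever $w$ touches $v$ from above at $y$ and $w''(y)<0$.\footnote{As $\If(p,q)=\infty$ for $q>0$, this is the usual definition for a discontinuous operator. The restriction $w''(y)<0$ only strengthens the uniqueness statement, and Lemma \ref{lem:reg} shows that $V$ satisfies the inequality without it.} A \emph{viscosity solution} is a continuous function on $\R_+$, null at $0$, which has both properties.

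\begin{assumption}\label{ass}
$\Fb'$ is concave.
\end{assumption}

\begin{theorem}\label{thm}
$(i)$ If $\delta\gamma\le1$, then $\overline V^{\rm P}=\bar a$, and no admissible contract attains this value.

\noindent$(ii)$ If $\delta\gamma>1$, the following statements hold.
\begin{enumerate}[label={$(ii$-$\arabic*)$},leftmargin=3.8em]
\item $V$ is the unique viscosity solution $v$ of \eqref{dpe} such that $v-\Fb$ is non-negative and bounded.

\item $V$ is strictly concave, ultimately decreasing and $C^1$ on $(0,\infty)$, with $V'(0)\in[\Fb'(0),\infty]$. If $\delta\le1$ and $\beta_A>0$, then $V'(0)<\infty$. Under Assumption \ref{ass}, in addition:
\begin{itemize}
\item $V$ is $C^2$ on $\R_+$ except at one point at most, namely $\ygp$ if $\ygp<\infty$, and $0$ otherwise;
\item if $\If(\Fb'(0),\Fb''(0))=0$, then $V=\Fb$;
\item if $\If(\Fb'(0),\Fb''(0))>0$, then $V'(0)>\Fb'(0)$, and $V'(0)=\infty$ when $\delta>1$.
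\end{itemize}

\item If $\delta\le1$ and $\beta_A>0$, then $\ygp\le(\Fb')^{-1}\big(-\frac1{\delta\beta_A}\big)$, the inverse being $0$ above $\Fb'(0)$.

\item If $\delta<1$ or Assumption \ref{ass} holds, then $\Sc=\{0\}\cup[\ygp,\infty)$. If $\delta>1$, then $\ygp\in\{0,\infty\}$.

\item Let $\ygp<\infty$, and let Assumption \ref{ass} hold if $\delta\le1$. Then $\overline V^{\rm P}=V(\hat y)$ for some $\hat y\ge u(R)$. Let $(\hat a,\hat z):(0,\ygp)\to U$ be a measurable maximiser of $\If(V',V'')$, and $\hat c:=I(\delta V')$. The equation
\begin{equation}\label{sde}
\d\widehat Y_t=r\big(\widehat Y_t-\hat c(\widehat Y_t)-h^\star(\hat z(\widehat Y_t))\big)\d t+r\hat z(\widehat Y_t)\d X_t,\qquad\widehat Y_0=\hat y,
\end{equation}
has a unique weak solution up to $\hat\tau:=\inf\{t\ge0:\widehat Y_t\notin(0,\ygp)\}$. The contract $(\hat\tau,\hat c(\widehat Y),\widehat Y_{\hat\tau})$ has optimal response $\hat a(\widehat Y)$, and yields $\hat y$ to the agent and $\overline V^{\rm P}$ to the principal. It satisfies \eqref{adm} if $\beta_A>0$.
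\end{enumerate}
\end{theorem}

In $(ii$-$5)$, terminal payoffs are zero on $\{\hat\tau=\infty\}$. As in \cite{PT}, the contract lives on the stochastic basis of a weak solution, whose filtration may be larger than $\mathbb F$. It is $\mathbb F$-adapted whenever \eqref{sde} has pathwise uniqueness.

\subsection{Comparison with the original statement}

\begin{remark}\label{rem:changes}
$(i)$ \emph{Hypotheses.} Besides the concavity of $F'$, \cite[Assumption 3.3]{PT} imposes conditions on $A$ and $h$ when $\delta<1$, and on $F'/(yF'')$ when $\delta>1$. We need none of these. The concavity of $F'$ is used in \cite{PT} through Assumption \ref{ass}, which is deduced from it. The deduction is valid when $\delta=1$, and also when $F'(0)=0$, which is equivalent to the property $F^\star<0$ on $(-\infty,0)$ recorded in \cite[Section 2.4]{PT}.

When $F'(0)<0$ and $\delta\ne1$, the deduction fails and so does the original theorem: $V$ can fail to be $C^2$ at two points, and $\Sc$ can have another shape (Example \ref{ex:conc}). The parts of Theorem \ref{thm} that do not mention Assumption \ref{ass} still apply. We do not decide whether $(ii$-$5)$ holds when $F'(0)<0$ and $\delta<1$. This is the only assertion of \cite[Theorem 3.4]{PT} that is neither proved nor contradicted here.

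\smallskip
\noindent$(ii)$ \emph{The origin.} It is asserted in \cite{PT} that $V'(0)$ is finite and non-negative, and that it vanishes when $\delta>1$. Each of these claims can fail (Example \ref{ex:origin}). Statement $(ii$-$2)$ keeps what is true. It gives $V'(0)\ge0$ when $\delta<1$ or $F'(0)=0$, and it contains the criterion of \cite{PT} for $V'(0)>0$.

\smallskip
\noindent$(iii)$ \emph{Admissibility.} The contract of $(ii$-$5)$ always attains the principal's value, but for $\beta_A=0$ it can violate \eqref{adm} by never ending (Example \ref{ex:tau}).
\end{remark}

\begin{remark}
By $(ii$-$4)$, an agent with $\delta>1$ has no finite positive retirement threshold. This answers a question left open in \cite[Remark 3.5$(iii)$]{PT}. Under Assumption \ref{ass}, either $V=\Fb$, or $V'(0)=\infty$ and he has an informational rent for small $R$.
\end{remark}

\section{Reduction to the continuation utility}\label{sec:red}

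The following lemma is Sannikov's reduction \cite{San}; see also \cite{LRTY}. We include the proof for completeness. Consider the dynamics
\begin{equation}\label{Y}
\d Y_t=r\big(Y_t-c_t-h^\star(Z_t)\big)\d t+rZ_t\d X_t,\quad t\le\tau.
\end{equation}
If $(\alpha,Z)$ takes values in $U$, they read $\d Y_t=r(Y_t+h(\alpha_t)-c_t)\d t+r\sigma Z_t\d W^\alpha_t$.

\begin{lemma}\label{lem:red}
$(i)$ Let $Y\ge0$ solve \eqref{Y}, where $c\ge0$ and $Z$ are bounded and $(\alpha,Z)\in U$. If $\tau$ or $Y$ is bounded, then $(\tau,c,Y_\tau)$ gives the agent the value $Y_0$, with optimal response $\alpha$. If $\tau$ is bounded, this contract is admissible.

\noindent$(ii)$ Let $\alpha$ be an optimal response to an admissible contract $\Cb$. Then \eqref{Y} has a solution $Y\ge0$ with $Y_0=V^{\rm A}(\Cb)$, $Y_\tau=\zeta$, $(\alpha,Z)\in U$ a.e., and $\E^\alpha[\sup_{t\le\tau}\e^{-\rho t}Y_t^\gamma]<\infty$. Moreover $\alpha=0$ a.e.\ after $Y$ has hit $0$.
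\end{lemma}

\begin{proof}
$(i)$ By It\^o's formula, an effort $\alpha'$ yields
$Y_0-\E^{\alpha'}\int_0^\tau r\e^{-rt}\big(h^\star(Z_t)-\alpha'_tZ_t+h(\alpha'_t)\big)\d t$.
This is at most $Y_0$, with equality for $\alpha'=\alpha$. If $\tau$ is bounded, $Y_\tau$ has moments of all orders, uniformly in the effort.

$(ii)$ Let $Y_t$ be the agent's conditional expected utility from time $t$ on, under $\P^\alpha$. Then $Y\ge0$, as he would otherwise gain by switching to zero effort. Martingale representation under $\P^\alpha$ (see \cite[Theorem III.5.24]{JS}) gives $\d Y_t=r(Y_t+h(\alpha_t)-c_t)\d t+r\sigma Z_t\d W^\alpha_t$ for some $Z$. If he plays $\alpha'$ up to a localising time $\theta\le\tau$ and $\alpha$ afterwards, he gains
\[
\E^{\alpha'}\int_0^\theta r\e^{-rt}\big[(\alpha'_tZ_t-h(\alpha'_t))-(\alpha_tZ_t-h(\alpha_t))\big]\d t.
\]
Choosing $(\alpha',Z)\in U$ shows that $(\alpha,Z)\in U$ a.e., whence \eqref{Y}. By H\"older's inequality, $\e^{-r't}Y_t\le\E^\alpha[\Xi|\mathcal F_t]$ with
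$\Xi:=\e^{-r'\tau}\zeta+C\big(\int_0^\tau(\e^{-r's}c_s)^\gamma\d s\big)^{1/\gamma}$.
This variable is in $L^\gamma$ by \eqref{adm}, and Doob's inequality gives the moment bound. Finally, $\e^{-rt}Y_t$ is a non-negative $\P^0$-supermartingale, so it is absorbed at $0$. From then on $Z=0$, and $\alpha=0$ by \eqref{haz}.
\end{proof}

\section{The degenerate case of a very impatient principal}\label{sec:deg}

\begin{proof}[Proof of Theorem \ref{thm}.$(i)$]
Here $\Fb=0$. Since $\tau<\infty$ a.s., every admissible contract yields at most $\bar a\,\E^\alpha[1-\e^{-\rho\tau}]<\bar a$. Conversely, let $Y$ solve \eqref{Y} with $c=0$, $Z=z:=h'(\bar a)$ and $Y_0=y>u(R)$, and let $T_0$ be its hitting time of $0$. Since $\e^{-rt}Y_t\ge y+r\sigma z\int_0^t\e^{-rs}\d W^{\bar a}_s$, Doob's inequality gives $\P^{\bar a}[T_0<\infty]\le\eta z^2/y^2$. By Lemma \ref{lem:red}.$(i)$ with $\tau=T\wedge T_0$,
\[
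\overline V^{\rm P}\ge\bar a(1-\e^{-\rho T})(1-\eta z^2/y^2).
\]
Let $T$ and $y$ go to infinity.
\end{proof}

\section{The dynamic programming equation and verification}\label{sec:dpe}

From now on $\delta\gamma>1$. In this section, \emph{solution} means viscosity solution $v$ of \eqref{dpe} with $v-\Fb$ non-negative and bounded. Note that \eqref{Fstar}, evaluated at $p=\Fb'(y)$, reads
\begin{equation}\label{Psi0}
\Psi\big(y,\Fb(y),\Fb'(y)\big)=0,\quad y\ge0.
\end{equation}

\subsection{Explicit form of the equation}

The function $\If$ is convex, lower semicontinuous and non-decreasing in both variables. On $\{q<0\}$ it is finite, hence continuous, and the supremum defining it is attained. For $p\in\R$ and $x\ge0$, let
\[
\kappa(p,x):=\sup_{(a,z)\in U,\ z\ne0}\frac{a+\delta h(a)p-x}{\delta\eta z^2}\in[0,\infty],
\]
where non-negativity follows by letting $z\to-\infty$. This function is non-decreasing in $p$ and non-increasing in $x$. As $z=0$ forces $a=0$,
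\begin{equation}\label{equiv}
\If(p,q)\le x\iff q\le-\kappa(p,x).
\end{equation}

\begin{lemma}\label{lem:kappa}
$(i)$ $\kappa$ is finite and locally Lipschitz on $\{x>0\}$. If $x>0$ and $\kappa(p,x)>0$, then $\If(p,-\kappa(p,x))=x$ and $\kappa(p,x)<\kappa(p,0)$.

\noindent$(ii)$ Either $\kappa(\cdot,0)\equiv\infty$, or $\kappa(\cdot,0)$ is finite and Lipschitz, the latter being the case if $\beta_A>0$. In both cases $\kappa:\R\times\R_+\to[0,\infty]$ is continuous.
\end{lemma}

\begin{proof}
$(i)$ For $x>0$, the numerator is positive only if $a$, and hence $z$, is bounded away from $0$. So $\kappa$ is finite there, and it is convex. The rest follows from \eqref{equiv} and the continuity of $\If$ on $\{q<0\}$.

$(ii)$ Let $\mu:=\sup a/z^2$, which is finite if $\beta_A>0$. If $\mu<\infty$, then $h(a)/z^2\le a/|z|\le\sqrt{\mu\bar a}$, so $\kappa(\cdot,0)$ is finite and Lipschitz. If $\mu=\infty$, then $z\to0$ and $h(a)=o(a)$ along a maximising sequence, so $\kappa(\cdot,0)\equiv\infty$. Finally, $\kappa$ is lower semicontinuous as a supremum, and it is upper semicontinuous at $x=0$ because $\kappa(p,x)\le\kappa(p,0)$.
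\end{proof}

\subsection{Regularity and existence of solutions}

We use twice the following elementary fact: a continuous function on an interval which no $C^2$ function touches from below with a positive second derivative is concave.

\begin{lemma}\label{lem:reg}
Super-solutions are concave. A solution $v$ is $C^1$ on $(0,\infty)$, and $\psi:=\Psi(\cdot,v,v')$ satisfies
\begin{equation}\label{super}
0\le\psi\le\If(v',0),\qquad v''\le-\kappa(v',\psi)\ \text{ in the sense of measures}.
\end{equation}
On the open set $\{\psi>0\}$, $v$ is $C^2$ and $v''=-\kappa(v',\psi)<0$.
\end{lemma}

\begin{proof}
\emph{Step $1$.} Super-solutions are concave because $\If(p,q)=\infty$ for $q>0$. Hence $v$ has a second-order expansion at almost every point. There, the super-solution property and \eqref{equiv} give $\psi\ge0$ and $v''\le-\kappa(v',\psi)$. The singular part of $v''$ is non-positive, so the last inequality holds for measures. Taking one-sided limits, we also get $\Psi(y,v(y),v'(y\pm))\ge0$ for all $y>0$.

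\smallskip
\emph{Step $2$.} Suppose that $v'(y+)<v'(y-)$. For $p$ strictly between these slopes, parabolas of slope $p$ and arbitrary second derivative $q<0$ touch $v$ from above at $y$. By \eqref{equiv}, $\If(p,q)\to0$ as $q\to-\infty$, so that $\Psi(y,v(y),p)\le0$. But this expression is concave in $p$ and non-negative at both ends of the interval, so it vanishes identically. Differentiating gives $I(\delta p)=y>0$ on an interval, which is impossible. Thus $v$ is $C^1$.

\smallskip
\emph{Step $3$.} On a component of $\{\psi>0\}$, the function $k:=\kappa(v',\psi)$ is finite and continuous. Let $K''=k$. By Step 1, $v+K$ is concave. Suppose that $w$ touches $v$ from above at a point where $w''<-k$. Then $\If(v',w'')\ge\psi>0$, and the supremum is attained with $z\ne0$. Hence $\If(v',-k)>\psi$, contradicting \eqref{equiv}. So $v+K$ is also convex, that is, $v$ is $C^2$ and
\begin{equation}\label{ode}
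v''=-\kappa\big(v',\Psi(y,v,v')\big).
\end{equation}

\emph{Step $4$.} Suppose that $\psi(y_1)>0$ and $k(y_1)=0$. Let $\ell$ be the tangent to $v$ at $y_1$, with slope $p$. The map $y\mapsto\Psi(y,\ell(y),p)$ is affine, so it stays at least $\psi(y_1)$ on one side of $y_1$. On that side $\ell$ solves \eqref{ode}, whose right-hand side is locally Lipschitz, and therefore $v=\ell$. This cannot hold on $[y_1,\infty)$, since $v-\Fb$ is bounded and $\Fb'(\infty)=-\infty$. It cannot hold on $[0,y_1]$ either, since $\Psi(0,0,p)\le0$. Thus $k>0$ on $\{\psi>0\}$, and by \eqref{equiv} this means $\psi<\If(v',0)$ there.
\end{proof}

\begin{lemma}\label{lem:perron}
The infimum $v$ of the set $\Pc$ of super-solutions lying above $\Fb$ is a solution, and $v\le\Fb+\bar a$.
\end{lemma}

\begin{proof}
By \eqref{Psi0}, and since $\If\le\bar a$ on $\R_-^2$, we have $\Fb+\bar a\in\Pc$. As an infimum of concave functions, $v$ is concave, hence continuous on $(0,\infty)$.

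\smallskip
\emph{Step $1$: super-solution property.} Let $v-w$ have a strict local minimum $0$ at $y_0$. Choose $v_n\in\Pc$ with $v_n(y_0)\to v(y_0)$. Then $v_n-w$ has local minima at points $y_n\to y_0$, with $v_n(y_n)\to v(y_0)$. The lower semicontinuity of $\If$ gives $\Lb w(y_0)\ge0$.

\smallskip
\emph{Step $2$: sub-solution property.} Suppose that $w$ touches $v$ from above at $y_0$, with $w''(y_0)<0$ and $\Lb w(y_0)>0$. Then $v(y_0)>\Fb(y_0)$, for otherwise $w'(y_0)=\Fb'(y_0)$ and \eqref{Psi0} gives $\Lb w(y_0)\le0$. On a small interval around $y_0$, and for small $\eps>0$, the function $w_\eps:=w+(y-y_0)^4-\eps$ is a classical super-solution above $\Fb$, and it exceeds $v$ at both ends. Replacing $v$ by $v\wedge w_\eps$ on this interval gives an element of $\Pc$ which is smaller at $y_0$, a contradiction.

\smallskip
\emph{Step $3$: boundary condition.} Fix $\eps>0$ and $\nu\in(0,\frac12]$ with $\delta\nu(1+\bar a^2/\eta)\le1$. Let $w(y):=\eps+Ky^\nu$ with $K\ge\bar a$, so that $F^\star(\delta w')=0$. For $(a,z)\in U$, $y\in(0,1]$ and $x:=|z|/y$, inequality \eqref{haz} gives
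\[
a+\delta\big(y+h(a)\big)w'+\delta\eta z^2w''-w
\le a-\eps+Ky^\nu\Big[\delta\nu\Big(1+\bar ax-\frac\eta2x^2\Big)-1\Big]
\le a-\eps-\frac{K\delta\nu\eta}4z^2.
\]
As $a>\eps$ implies $z\ge h(\eps)/\eps$, this is non-positive for $K$ large. So $w$ is a super-solution on $(0,1]$, and it exceeds $\Fb+\bar a$ on $[1,\infty)$. Hence $w\wedge(\Fb+\bar a)\in\Pc$, and $0\le v(0+)\le\eps$.
\end{proof}

\subsection{Verification}

For $(a,z)\in U$ and $c\ge0$, let
\[
\mathcal G^{a,z,c}v:=a+F(c)-v+\delta\big(y+h(a)-c\big)v'+\delta\eta z^2v''.
\]
Its supremum over $(a,z,c)$ is $-\Lb v$, the best choice of $c$ being $I(\delta v')$. For smooth $v$, $Y$ as in \eqref{Y} and $(\alpha,Z)\in U$, the $\P^\alpha$-drift of
\begin{equation}\label{M}
M_t:=\e^{-\rho t}v(Y_t)+\int_0^t\rho\e^{-\rho s}\big(\alpha_s+F(c_s)\big)\d s
\end{equation}
is $\rho\e^{-\rho t}\mathcal G^{\alpha_t,Z_t,c_t}v(Y_t)$.

\begin{proposition}\label{prop:verif}
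Every solution $v$ equals $V$.
\end{proposition}

\begin{proof}
\emph{Step $1$: $V\le v$.} Take $\Cb$, $\alpha$ and $Y$ as in Lemma \ref{lem:red}.$(ii)$, and let $\theta$ be the minimum of $\tau$ and the hitting time of $0$ by $Y$. Since $v$ is concave and $C^1$, the It\^o--Tanaka and occupation time formulas apply before $\theta$. By \eqref{super}, they give It\^o's formula as an upper bound, with $v''$ replaced by $-\kappa(v',\psi)$. The resulting drift of $M$ is non-positive, by the definition of $\kappa$ if $Z_t\ne0$, and because $\psi\ge0$ if $Z_t=0$. Along a localising sequence $\theta_n\uparrow\theta$, we get
\[
v(Y_0)\ge\E^\alpha\bigg[\e^{-\rho\theta_n}\Fb(Y_{\theta_n})+\int_0^{\theta_n}\rho\e^{-\rho t}\big(\alpha_t+F(c_t)\big)\d t\bigg].
\]
As $|\Fb(y)|\le C(1+y^\gamma)$, the moment bound on $Y$ allows us to let $n\to\infty$. On $\{\theta<\tau\}$ we have $\Fb(Y_\theta)=0$ and no further effort, so the principal's remaining payoff is non-positive. Hence $v(Y_0)\ge\bar J^{\rm P}(\Cb,\alpha)$.

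\smallskip
\emph{Step $2$: $V\ge v$.} This is clear at $0$. Fix $y_0>0$, and $n$ such that $y_0\in(1/n,n)$. Every $y>0$ has a neighbourhood on which $\mathcal G^{a,z,c}v\ge-1/n$ for some constant triple $(a,z,c)$, with either $z=0$ or $v$ of class $C^2$ on that neighbourhood. Indeed, take $c=I(\delta v'(y))$, and take for $(a,z)$ a maximiser of $\If(v'(y),v''(y))$ if $\psi(y)>0$, and $(0,0)$ if $\psi(y)=0$. Cover $[1/n,n]$ by finitely many such neighbourhoods. There is $l>0$ such that each interval $[y-l,y+l]$, $y\in[1/n,n]$, lies in one of them.

Start $Y$ at $y_0$. Hold the corresponding triple until $Y$ has moved by $l$, then select a triple for the new position, and so on. Stop at $\tau$, the minimum of $n$ and the exit time from $(1/n,n)$. On each piece \eqref{Y} is a linear equation driven by $X$, and the switching times do not accumulate because the coefficients are bounded. By Lemma \ref{lem:red}.$(i)$, this defines an admissible contract $\Cb$, worth $y_0$ to the agent, with optimal response $\alpha$. It\^o's formula applies on each piece, and gives
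\[
v(y_0)-\frac1n\le\E^\alpha[M_\tau]=\bar J^{\rm P}(\Cb,\alpha)+\E^\alpha\big[\e^{-\rho\tau}(v-\Fb)(Y_\tau)\big].
\]
Let $C:=\sup(v-\Fb)$ and $b_n:=\E^\alpha[\e^{-\rho\tau}\mathbf 1_{\{Y_\tau=n\}}]$. The right-hand side is at most $\bar a+\Fb(n)b_n+C$, and $\Fb(n)\to-\infty$, so that $b_n\to0$. It is also at most
\[
V(y_0)+(v-\Fb)(1/n)+C\e^{-\rho n}+Cb_n,
\]
which tends to $V(y_0)$.
\end{proof}

Lemma \ref{lem:perron} and Proposition \ref{prop:verif} together prove Theorem \ref{thm}.$(ii$-$1)$.

\section{Analysis of the equation in the dual variable}\label{sec:dual}

We now write $\psi:=\Psi(\cdot,V,V')$. Since $V$ is concave and $\Fb\le V\le\Fb+\bar a$, we have $V'(\infty)=-\infty$ and $p_0:=V'(0)\in[\bar p,\infty]$.

\subsection{The dual gap}

\begin{lemma}\label{lem:strict}
$V$ is strictly concave.
\end{lemma}

\begin{proof}
Suppose that $V$ agrees with a line $\ell$ of slope $p$ on a maximal interval $[y_1,y_2]$, with $y_1<y_2<\infty$. By Lemma \ref{lem:reg}, $\psi=0$ there and $\kappa(p,0)=0$. The latter forces $p<0$. As $\psi$ has slope $(1-\delta)p$ on the interval, $\delta=1$ and $\ell(y)=py-F^\star(p)$. So $\ell$ touches $F$ at $I(p)$ only, and $I(p)\in[y_1,y_2]$ because $F\le V\le\ell$.

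Let $y_*$ be an endpoint other than $I(p)$. Then $V(y_*)>F(y_*)$, so $y_*>0$. For $y\notin[y_1,y_2]$ close to $y_*$, concavity gives
\[
\psi(y)\ge V(y_*)-y_*V'(y)+F^\star(V'(y))=\big(I(p)-y_*+o(1)\big)\big(V'(y)-p\big)>0.
\]
At such points $|V''|\le\kappa(V',0)\le C|V'-p|$, by Lemmas \ref{lem:kappa} and \ref{lem:reg}. Gronwall's lemma gives $V'=p$ near $y_*$, contradicting maximality.
\end{proof}

Consequently $V^\star$ is $C^1$ on $\R$, and $(V^\star)'$ is the inverse of $V'$ on $(-\infty,p_0)$. Define
\[
g:=\Fb^\star-V^\star\in[0,\bar a],\qquad\varphi(p):=g(p)+(\delta-1)pg'(p).
\]
Both functions vanish on $[p_0,\infty)$. Evaluating $\psi$ at $y=(V^\star)'(p)$ and using \eqref{Fstar}, we find
\[
\varphi(V'(y))=\psi(y),\ y>0,\qquad\text{so that}\qquad0\le\varphi(p)\le\If(p,0)=\max_{a\in A}\{a+\delta h(a)p\}.
\]
The derivative of $t\mapsto\e^{-\rho t}g(\lambda_tp)$ is $-\rho\e^{-\rho t}\varphi(\lambda_tp)$, and $g$ is bounded. Hence
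\begin{equation}\label{rep}
g(p)=\int_0^\infty\rho\e^{-\rho t}\varphi(\lambda_tp)\d t,\qquad\text{and}\qquad g(p)\ge\e^{-\rho t}g(\lambda_tp),\quad t\ge0.
\end{equation}
We record three simple facts.
\begin{enumerate}[label=(\alph*)]
\item $g(\pm\infty)=0$. At $-\infty$, use \eqref{rep} and $\If(-\infty,0)=0$. At $+\infty$, use $g(p)=\sup_{y}\{V(y)-py\}$ and $V(0+)=0$.
\item A point $y>0$ belongs to $\Sc$ if and only if $g(\Fb'(y))=0$. Indeed, $y\in\Sc$ implies $V'(y)=\Fb'(y)$. Conversely, with $p=\Fb'(y)$ we have $V(y)\le py-V^\star(p)=\Fb(y)+g(p)$.
\item On $[\bar p,p_0)$ we have $\Fb^\star=0$, so that $g>0$ and $\varphi(p)=g(p)+(1-\delta)p(V^\star)'(p)$.
\end{enumerate}

\subsection{Zero effort propagates}

In this subsection Assumption \ref{ass} holds. We extend $m=-(\Fb^\star)''$ by $0$ on $(0,\infty)$. By Lemma \ref{lem:reg}, at any point $p<\bar p$ or $p>0$ where $\varphi(p)>0$,
\begin{equation}\label{g2}
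g''(p)=\frac1{\kappa(p,\varphi(p))}-m(p).
\end{equation}
Let $p_1<p_0$ be a zero of $\varphi$. By (c), and since $\bar p=0$ unless $\delta=1$, either $p_1<\bar p$, or $\delta>1$ and $p_1>0$. Define, for $p/p_1>0$,
\[
g_1(p):=g(p_1)(p/p_1)^{\frac1{1-\delta}}\ \text{ if }\delta\ne1,\qquad g_1:=0\ \text{ if }\delta=1.
\]
This function solves $g_1+(\delta-1)pg_1'=0$ and is tangent to $g$ at $p_1$. It is convex, because the exponent lies outside $[0,1]$. Moreover $(m+g_1'')(p_1)>0$, by Proposition \ref{prop:face}.$(iii)$ if $p_1<\bar p$, and by (c) otherwise. The inequality in \eqref{rep} says that
\begin{equation}\label{sides}
g\ge g_1\ \text{ on one side of }p_1\text{; for }\delta>1,\ g\ge g_1\text{ if }p/p_1\ge1,\text{ and }g\le g_1\text{ if }0<p/p_1\le1.
\end{equation}
For $\delta=1$, the first assertion is simply $g\ge0$.

\begin{lemma}\label{lem:key}
$(i)$ We have $\kappa(p_1,0)\le1/(m+g_1'')(p_1)<\infty$.

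\noindent$(ii)$ On the half-line $H:=\{p:p/p_1\ge1\}$ we have $g=g_1$, and thus $\varphi=0$. If $\delta\le1$, then $g=0$ on $H$.
\end{lemma}

\begin{proof}
$(i)$ Otherwise, choose $k$ with $1/(m+g_1'')(p_1)<k<\kappa(p_1,0)$. By \eqref{super} and the continuity of $\kappa$, we have $V''\le-k$ near $(V^\star)'(p_1)$. Equivalently, $V^\star(p)+p^2/(2k)$ is convex near $p_1$. So, near $p_1$ and in the sense of measures, $(g-g_1)''\le1/k-m-g_1''<0$. As $g$ and $g_1$ are tangent, $g<g_1$ on both sides of $p_1$, which contradicts \eqref{sides}.

\smallskip
$(ii)$ Let $g_2:=g_1$ if $\delta>1$, and $g_2:=0$ otherwise. We first check that
\begin{equation}\label{mono}
\kappa(p,0)\,(m+g_2'')(p)\le1,\quad p\in H.
\end{equation}
At $p_1$, this follows from $(i)$ and $g_1''\ge0$. If $p_1<0$, each of $\kappa(\cdot,0)$, $m$ and $g_2''$ is non-increasing in $|p|$ on $H$. If $p_1>0$, then $m=0$, $\kappa(p,0)\le(p/p_1)\kappa(p_1,0)$ and $g_2''(p)\le(p_1/p)g_2''(p_1)$ on $H$. This proves \eqref{mono}.

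The difference $D:=g-g_2$ is non-negative on $H$ by \eqref{sides}, and vanishes at infinity by (a). Suppose that it has a positive maximum over $H$, attained at $p$. Then $p\ne p_1$. Indeed, $D(p_1)=0$ if $\delta\ge1$. If $\delta<1$ and $g(p_1)>0$, then $g'(p_1)=g_1'(p_1)<0$, so $g$ increases on entering $H$. Therefore $D'(p)=0$, and
\[
\varphi(p)=D(p)+(\delta-1)pD'(p)=D(p)>0.
\]
Now $0<\kappa(p,\varphi(p))<\kappa(p,0)$, by Lemmas \ref{lem:reg} and \ref{lem:kappa}. With \eqref{g2} and \eqref{mono} this gives $D''(p)>0$, which is impossible at a maximum. Hence $g=g_2$ on $H$. For $\delta\le1$ this includes $g(p_1)=0$, so that $g_1=0$.
\end{proof}

\subsection{End of the proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm}.$(ii$-$3)$ and $(ii$-$4)$]
Let $\delta\le1$ and $\beta_A>0$. For $p\le-1/(\delta\beta_A)$ we have $\If(\lambda_tp,0)=0$ for all $t\ge0$. So $g(p)=0$ by \eqref{rep}, and $(ii$-$3)$ follows from (b).

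Next, let $g(p_1)=0$ for some $p_1<\bar p$. By \eqref{rep}, $g$ vanishes on $(-\infty,p_1]$ if $\delta<1$, and on $[p_1,0)$ if $\delta>1$. Moreover $p_1$ minimises $g$, so $\varphi(p_1)=0$. Under Assumption \ref{ass}, Lemma \ref{lem:key} then gives $g=0$ on $(-\infty,p_1]$, whatever $\delta$. By (b), these three statements give $(ii$-$4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}.$(ii$-$2)$]
We already know that $V$ is strictly concave, ultimately decreasing and $C^1$ on $(0,\infty)$, and that $p_0\ge\bar p$.

\smallskip
\emph{Step $1$: finiteness of $p_0$.} Let $\delta\le1$, and let $\kappa(\cdot,0)$ be finite, as is the case when $\beta_A>0$. By (c), $\psi>0$ wherever $V'\ge0$. There $|V''|\le\kappa(V',0)\le C(1+V')$, and Gronwall's lemma gives $p_0<\infty$.

If instead $\delta>1$ and $p_0>0$, then $g>0$ on $(0,p_0)$ by (c), and hence on $(0,\infty)$ by \eqref{rep}. So $p_0=\infty$.

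\smallskip
\emph{Step $2$: the alternative.} From now on Assumption \ref{ass} holds. If $\If(\bar p,\Fb''(0))=0$, then $\If(\Fb',\Fb'')\equiv0$, because $\Fb'$ and $\Fb''$ are non-increasing. By \eqref{Psi0}, $\Fb$ is a solution, so $V=\Fb$, which is $C^2$ on $\R_+$.

Otherwise $\kappa(\bar p,0)>-\Fb''(0)$. If we had $p_0=\bar p$, then $\psi(0+)=0$ by \eqref{Psi0}, and \eqref{super} would give $V''\le\Fb''-\eps$ near $0$ for some $\eps>0$. This would imply $V<\Fb$ there. So $p_0>\bar p$. When $\delta>1$ we have $\bar p=0$, and Step 1 gives $p_0=\infty$. It remains to study $V''$ when $p_0>\bar p$, in which case $\ygp>0$.

\smallskip
\emph{Step $3$: $\delta\le1$.} By Lemma \ref{lem:key}.$(ii)$, every zero of $\psi$ in $(0,\infty)$ belongs to $\Sc$. So $\psi>0$ and $V$ is $C^2$ on $(0,\ygp)$, while $V=\Fb$ on $[\ygp,\infty)$. If $\ygp<\infty$, Lemma \ref{lem:key}.$(i)$ at $p_1=V'(\ygp)$ shows that $\kappa(\cdot,0)$ is finite. Then $p_0<\infty$ by Step 1, and $V''=-\kappa(V',\psi)$ has a finite limit at $0$.

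\smallskip
\emph{Step $4$: $\delta>1$.} Here $\ygp=\infty$ by $(ii$-$4)$, and $\varphi(0)>0$ by (c). By Lemma \ref{lem:key}.$(ii)$, the set $\{\varphi>0\}$ is an interval containing $0$, and $V$ is $C^2$ on the corresponding interval of values of $y$. Let $p_1$ be a finite endpoint. Beyond $p_1$, we have $(V^\star)''=-(m+g_1'')<0$. So the one-sided limits of $-V''$ at $(V^\star)'(p_1)$ are $1/(m+g_1'')(p_1)$ from the outside, and $\kappa(p_1,0)$ from the inside.

By Lemma \ref{lem:key}.$(i)$, the second limit is at most the first. If it were smaller, \eqref{g2} would give $g''>g_1''$, and hence $g>g_1$, just inside the interval. This contradicts \eqref{sides}. So $V$ is $C^2$ on $(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}.$(ii$-$5)$]
The point $\hat y$ exists because $V$ is continuous and $V(\infty)=-\infty$. If $\hat y\notin(0,\ygp)$, then $\hat\tau=0$ and there is nothing to prove. Otherwise $\delta\le1$ by $(ii$-$4)$. By Step 3 above, $\psi>0$ and $V''<0$ on $(0,\ygp)$, and $V'$ is bounded there.

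Thus $\hat c$ is bounded. Also $\hat z\le h'(\bar a)$, since larger values of $z$ induce the same effort $\bar a$ and are strictly worse. From $\hat a+\delta h(\hat a)V'\ge\psi>0$ we see that $\hat a$ is bounded away from $0$ on compact subsets of $(0,\ygp)$. The same then holds for $\hat z\ge h(\hat a)/\hat a\ge\beta_A$.

We now use the Engelbert--Schmidt theorem \cite[Section 5.5]{KS}: if $s^2>0$ and $(1+|b|)/s^2$ is locally integrable on an open interval, then $\d Y=b(Y)\d t+s(Y)\d W$ has a weak solution up to its exit time, unique in law. This solves \eqref{sde} under $\P^0$. By Lemma \ref{lem:red}.$(i)$, whose proof is valid in any filtration, the agent obtains $\hat y$ and $\hat a(\widehat Y)$ is an optimal response. Under this response, the process $M$ of \eqref{M} with $v=V$ is a bounded local martingale up to $\hat\tau$. As $V=\Fb$ at $0$ and at $\ygp$, the principal obtains $V(\hat y)$.

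Finally, payments are bounded. If $\beta_A>0$, then for $L$ large the drift of $\e^{L\widehat Y}$ is at least $1$ before $\hat\tau$, under every $\P^\alpha$. So $\E^\alpha[\hat\tau]\le\e^{L\ygp}$ for all $\alpha$, and \eqref{adm} holds.
\end{proof}

\appendix

\section{Computing the face-lifted utility}\label{app:face}

\begin{proof}[Proof of Proposition \ref{prop:face}]
$(i)$ The stream $c_t:=\frac y{rT}\e^{rt}\mathbf 1_{[T,2T]}(t)$ delivers $y$. As $\gamma r\le\rho$, its cost is at most $C(\e^{-\rho T}+T^{1-\gamma})$, which tends to $0$ as $T\to\infty$.

\smallskip
$(ii)$ Let $\Lambda(p)$ be the integral in \eqref{Fstar}. We have $I(p)\le C(1+|p|^{1/(\gamma-1)})$ and $\delta\gamma>1$. So $\Lambda$ is finite and $C^1$, with
\[
\Lambda'(p)=\int_0^\infty r\e^{-rt}I(\delta\lambda_tp)\d t.
\]
This derivative vanishes for $p\ge\delta^{-1}F'(0)\mathbf 1_{\{\delta\ge1\}}$, and increases strictly to $\infty$ as $p$ decreases from that value. For any stream $c$ delivering $y$, the inequality $F(c_t)\le\delta\lambda_tpc_t-F^\star(\delta\lambda_tp)$ integrates to
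\[
\int_0^\infty\rho\e^{-\rho t}F(c_t)\d t\le py-\Lambda(p).
\]
Equality holds for $c_t=I(\delta\lambda_tp)$, which delivers $y=\Lambda'(p)$. Truncate this stream at time $T$ and spread the missing utility evenly over $[0,1]$. The result is ultimately constant, and has the same value in the limit $T\to\infty$. Hence $\Fb(y)=\min_p\{py-\Lambda(p)\}$. By duality $\Fb^\star=\Lambda$, and $\Fb$ has the stated properties. The differential equation follows by differentiating
$\e^{-\rho t}\Lambda(\lambda_tp)=\int_t^\infty\rho\e^{-\rho s}F^\star(\delta\lambda_sp)\d s$ at $t=0$.

\smallskip
$(iii)$ A decreasing function is concave if and only if its inverse is. If $F'$ is concave and $F'(0)=0$, then $I$ is concave on $\R_-$. So is $\Lambda'$, and therefore $\Fb'$ is concave. If $\delta=1$, then $\Fb=F$.

Now let $\Fb'$ be concave. If $\delta=1$, then $F''$ is non-increasing, hence negative on $(0,\infty)$, and $m=-1/F''(I)$. If $\delta\ne1$, the differential equation shows that $\Lambda$ is $C^2$ on $(-\infty,0)$. Since $\Lambda'$ is concave and strictly decreasing on $(-\infty,\bar p)$, the function $m$ is non-decreasing and positive there. It vanishes on $(\bar p,0)$, so continuity forces $\bar p=0$. In both cases $\Fb''=-1/m(\Fb')$ is continuous, non-increasing and negative on $(0,\infty)$, so it has a finite limit at $0$.
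\end{proof}

\section{Counter-examples}\label{app:ex}

This appendix is not used in the proof of Theorem \ref{thm}. In all the examples $\gamma=2$ and $A=[0,1]$, and \cite[Assumption 3.3]{PT} holds.

\begin{example}[The slope at the origin]\label{ex:origin}
Let $F(y)=-y^2$ and $h(a)=a^2/2$. Then $\If(0,q)>0$ for every $q$, so $V'(0)>0$ for $\delta\ge1$. If $\delta>1$, Theorem \ref{thm} gives $V'(0)=\infty$ rather than $0$.

The slope is also infinite for $\delta=1$. Otherwise $\psi=V-yV'=o(y)$ near $0$. Taking $a=z=2\psi$ in the definition of $\kappa$ gives $-V''\ge1/(4\eta\psi)$, which is not integrable at $0$, a contradiction.

If instead $\delta=1$, $F(y)=-y-y^2/2$ and $h'(0)\ge1$, then $V=F$ by $(ii$-$3)$, and $V'(0)=-1$.
\end{example}

\begin{example}[Concavity of $F'$ is not enough]\label{ex:conc}
Let $F(y)=-y-y^2/2$ and $h(a)=(a+a^2)/2$. For $p<0$ and $x:=1\wedge(\delta|p|/2)$, direct computation gives
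\[
\kappa(p,0)=\frac{(1-x)^2}{\delta\eta(2-x)},\qquad
m(p)=\begin{cases}\frac43\big(1-|2p|^{-3}\big)^+,&\delta=2,\\[2pt]\frac43\big(1\wedge\frac23|p|\big),&\delta=\frac23.\end{cases}
\]
In both cases $\Fb''(0+)=-\infty$, so $\Fb'$ is not concave. The function $\omega:=\eta\kappa(\cdot,0)m$ does not depend on $\eta$. It is strictly log-concave where it is positive, and $\omega(\bar p)=0$. Let $\eta^*:=\max\omega>0$, and take $\eta\in[\eta^*/2,\eta^*)$.

By \eqref{equiv}, $\If(\Fb',\Fb'')>0$ exactly where $\omega(\Fb')>\eta$. So $V\ne\Fb$. Moreover $\If(\Fb',\Fb'')\le\eps_\eta:=1-\eta/\eta^*$, so that $\Fb+\eps_\eta\in\Pc$. Suppose that $w\ge\Fb$ is a super-solution on $(0,y_1]$ for all these $\eta$, with $w(y_1)>\Fb(y_1)$. For $\eta$ close to $\eta^*$, gluing $w\wedge(\Fb+\eps_\eta)$ to $\Fb+\eps_\eta$ at $y_1$ gives an element of $\Pc$. Hence $V\le w$ on $(0,y_1]$.

\smallskip
$\bullet$ \emph{Case $\delta=2$.} Choose $0<y_0<y_1$ with $\omega(\Fb')<\eta^*/2$ on $(0,y_1]$, and let $w:=\Fb+\eps((y-y_0)^+)^3$. For small $\eps>0$ we have $w''\le-\kappa(w',0)$ on $(0,y_1]$. We also have $\Psi(y,w,w')\ge0$, because $\partial_p\Psi=\delta(I(\delta p)-y)$ is positive at $p=\Fb'(y)$ by the formula for $\Lambda'$. So $w$ is a super-solution, and $[0,y_0]\subset\Sc\ne\R_+$ for $\eta$ close to $\eta^*$. Thus $\Sc$ is not of the form $\{0\}\cup[y,\infty)$.

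\smallskip
$\bullet$ \emph{Case $\delta=\frac23$.} Here $\Fb=-y^{3/2}$ on $[0,1]$, and $w:=-\frac12y^{3/2}$ is a super-solution near $0$. So $\Fb\le V\le w$ near $0$ for $\eta$ close to $\eta^*$, and $V$ is not $C^2$ at $0$.

Suppose that $V$ is $C^2$ on $(0,\infty)$. We have $0<\ygp<\infty$, and by \eqref{rep} the point $\ygp$ is a limit of points where $\psi>0$. So $\omega(\Fb'(\ygp))=\eta$. Since $\omega(\Fb')\le\eta$ beyond $\ygp$, log-concavity gives $\omega(\Fb')>\eta$ just below $\ygp$. There $D:=V-\Fb>0$ satisfies
\[
D''\le\kappa(\Fb',0)-\kappa(V',\psi)\le C(D+|D'|),
\]
as $\kappa$ is Lipschitz when $\beta_A>0$. Since $D(\ygp)=D'(\ygp)=0$, this contradicts Hopf's lemma. So $V$ fails to be $C^2$ at two points at least.
\end{example}

\begin{example}[A contract that may never end]\label{ex:tau}
Let $\delta=\eta=1$, $R=0$ and $h(a)=\frac23a^{3/2}$. Define $F$ by $F(0)=F'(0)=0$ and $F''(y)=-(y\wedge1)$. Then $\kappa(\cdot,0)=1$ on $\R_-$, $m\ge1$, and $m=1$ on $(-\infty,-\frac12]$. As $F$ does not solve \eqref{dpe} anywhere on $(0,1)$, we have $\ygp\ge1$ and $\hat y\in(0,\ygp)$. For $p<0$ with $0<g(p)<|p|/3$, maximising in $z=\sqrt a$ gives
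\[
\hat z=(3g/|p|)^{1/3},\qquad\kappa(p,g)=1-(3p^2g)^{1/3}.
\]
If $\ygp$ were infinite, \eqref{g2} would give $g''\ge g^{1/3}>0$ near $-\infty$. With $g(-\infty)=0$, this integrates to $(g^{1/3})'\ge1/3$ on a half-line $(-\infty,p]$, which is absurd. So $\ygp<\infty$.

Near $p_1:=F'(\ygp)$, equation \eqref{g2} gives $g''\le Cg^{1/3}$, whence $g\le C(p-p_1)^3$. As $|V''|\le1$ there, both coefficients of \eqref{sde} are $O(\ygp-y)$. So $\widehat Y$ never reaches $\ygp$.

On the other hand, $V''$ is locally Lipschitz on $(0,\ygp)$, and $\mathcal G^{\hat a(y),\hat z(y),\hat c(y)}V$ is maximal at $y$. Differentiating gives $(y+h(\hat a)-\hat c)V''+\eta\hat z^2V'''=0$ a.e. So $V'(\widehat Y)$ is a bounded martingale under the optimal response. If $\hat\tau$ were a.s.\ finite, we would have $\widehat Y_{\hat\tau}=0$ and thus $V'(\hat y)=V'(0)$, which is false. Hence $\hat\tau=\infty$ with positive probability.
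\end{example}

\end{document}
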